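\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\numberwithin{equation}{section}

\title[Eigenvectors of Singer Unitaries]
{Pauli Spectra of Eigenvectors of Singer Unitaries via Incomplete Gauss Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=2^n$. We express the Pauli expectation values of the eigenvectors of a Singer unitary in the $n$-qubit Clifford group as incomplete Gauss sums over $\F_{q^2}$, and show that their fourth powers add up to exactly $3q^2/(q+1)^2$. This proves a conjecture of Zhu, Kueng, Grassl and Gross. We also obtain a semicircle law for these expectation values, and $n$-qubit states with stabilizer R\'enyi entropy greater than $n-\log_2 3$ for every $n$.
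\end{abstract}

\maketitle

\section{Introduction}

Background on the Clifford group and on complex projective designs is given in \cite{ZKGG}, and on finite fields in \cite{LN}. Throughout, $n\geq 1$, $q=2^n$, and a {\it state} is a unit vector.

The $n$-qubit {\it Pauli matrices} are the $q^2$ tensor products of $n$ factors taken from $I,\sigma_x,\sigma_y,\sigma_z$. They are Hermitian and unitary. They can be labelled $P_v$, $v\in V=\F_2^{2n}$, with $P_0=I$, so that the following hold for a symplectic form $[\ ,\ ]$ on $V$:\\
(1) $P_vP_w$ is $P_{v+w}$ times a fourth root of unity.\\
(2) $P_vP_w=(-1)^{[v,w]}P_wP_v$.\\
(3) $\tr(P_vP_w)$ equals $q$ if $v=w$, and $0$ otherwise.

The {\it Clifford group} consists of the unitary matrices $U$ for which there is an $S\in {\rm Sp}(2n,2)$ with $UP_vU^{-1}=\pm P_{Sv}$ for all $v$. The numbers $\ev{\varphi}{P_v}$ form the {\it Pauli spectrum} of a state $\varphi\in\C^q$. We put
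\begin{equation*}
\kappa(\varphi)=\sum_{v\in V}\ev{\varphi}{P_v}^4,\qquad \epsilon(\varphi)=\frac{q+3}{4q}\,\kappa(\varphi)-1 .
\end{equation*}
Note that $\kappa$ is multiplicative under tensor products. In \cite{ZKGG}, where $\kappa(\varphi)$ is written $\|\Xi(\varphi)\|_{\ell_4}^4$, it is shown that $|\epsilon(\varphi)|$ measures in operator norm how far the Clifford orbit of $\varphi$ is from a $4$-design. We quote the following facts from that paper.

\begin{theorem}\label{known}
Let $\varphi\in \C^q$ be a state.\\
(1) The Clifford orbit of $\varphi$ is a complex projective $4$-design if and only if $\epsilon(\varphi)=0$.\\
(2) We have $2q/(q+1)\leq \kappa(\varphi)\leq q$, and the mean of $\kappa$ over all states is $4q/(q+3)$.
\end{theorem}

The same quantity defines the {\it stabilizer R\'enyi entropy} $M_2(\varphi)=n-\log_2\kappa(\varphi)$ of Leone, Oliviero and Hamma \cite{LOH}. Thus states with small $\kappa$ are far from stabilizer states; see \cite{Ci, DBPCZ} for recent work on such extremal states. The lower bound in Theorem~\ref{known} is attained exactly when the Pauli orbit of $\varphi$ gives $q^2$ equiangular lines. By a theorem of Godsil and Roy \cite{GR}, this happens only for $n=1$ and $n=3$. For general $n$, the best proven upper bound on $\min\kappa$ that we know of is the mean value, which tends to $4$.

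A Clifford unitary is called a {\it Singer unitary} if its matrix $S$ has order $q+1$ and acts irreducibly on $V$. Singer unitaries exist for every $n$. They permute a complete set of $q+1$ mutually unbiased bases cyclically, and have been studied for this reason in \cite{Ch, WS, Z}. For $n=1$, an eigenvector of a Singer unitary is the magic state $\varphi_T$ with Bloch vector $(1,1,1)/\sqrt3$, and $\kappa(\varphi_T)=4/3$. In 2016, Zhu, Kueng, Grassl and Gross made the following conjecture.

\begin{conj}\label{ZConj}
{\em (\cite{ZKGG})} For each $n$, let $\varphi_n$ be any unit eigenvector of a Singer unitary in the $n$-qubit Clifford group. Then
$$\lim_{n\to\infty}\epsilon(\varphi_n\otimes\varphi_T)=0.$$
Equivalently, $\lim_{n\to\infty}\kappa(\varphi_n)=3$.
\end{conj}

Their evidence was a computation for $n=1,2,4,8$. They also observed that in these cases $\kappa$ does not depend on the eigenvector.

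More is known in odd characteristic, where the corresponding vectors are eigenvectors of a torus in the Weil representation. Kurlberg and Rudnick \cite{KR} computed the second and fourth moments of their matrix elements asymptotically and predicted a semicircle law. Gurevich and Hadani \cite{GH} proved the sharp pointwise bound. Katz \cite{K3} proved a semicircle law for the coordinates of such vectors, answering a question of Wootters. These papers use formulas for the Weil representation which require odd characteristic.

In this paper we prove Conjecture~\ref{ZConj} in an exact form. In Theorem~\ref{spectrum} we show that the Pauli spectrum of $\varphi_n$ is given by incomplete Gauss sums over $\F_{q^2}$. We do not evaluate these sums individually. Instead, we use an identity peculiar to characteristic $2$ (Lemma~\ref{dup}), which reduces their fourth moment to a second moment. This gives our main result, Theorem~\ref{main}: for every $n$ and every eigenvector,
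$$\kappa(\varphi_n)=\frac{3q^2}{(q+1)^2}.$$
Its proof is elementary. In Theorem~\ref{semicircle} we use results of Deligne and Laumon to determine the limiting distribution of the whole Pauli spectrum. Section 4 contains applications to stabilizer entropy and to exact $4$-designs.

\section{Incomplete Gauss sums}

For $z\in \F_{q^2}$ we write $\bar z=z^q$ and $N(z)=z\bar z$. Let $\psi(x)=(-1)^{\Tr_{q/2}(x)}$ for $x\in\F_q$. We fix $\theta\in\F_{q^2}$ with $\theta+\bar\theta=1$, so that
$$\theta+\F_q=\{s\in \F_{q^2}\mid s+\bar s=1\}.$$
Let $\lambda$ be a nontrivial character of $\F_{q^2}^*$ which is trivial on $\F_q^*$. Then $\lambda(\bar z)=\overline{\lambda(z)}$, since $N(z)\in\F_q^*$. For $y,a,c\in\F_q$, define
\begin{gather*}
f(y)=\lambda(\theta+y),\\
W_\lambda(c)=\sum_{y\in\F_q}f(y)\psi(cy),\qquad G(a)=\sum_{y\in\F_q}f(y)f(y+a).
\end{gather*}
We write $W$ for $W_\lambda$ in this section. Up to sign, $W(c)$ is a Gauss sum of $\F_{q^2}$ with the summation restricted to the line $\theta+\F_q$. Expanding the square gives
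\begin{equation}\label{WG}
W(c)^2=\sum_{a\in\F_q}G(a)\psi(ca).
\end{equation}

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item $W(0)=-1$, $G(0)=-1$ and $G(1)=q$.
\item $G(a)$ is real for all $a$, and $\sum_{a\in\F_q}G(a)=1$.
\item $\sum_{c\in\F_q,\ \psi(c)=1}W(c)^2=q(q-1)/2$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof}: The elements of $\theta+\F_q$ represent the $q$ nontrivial cosets of $\F_q^*$ in $\F_{q^2}^*$. Hence $W(0)=-1$. The order of $\lambda$ divides the odd number $q+1$, so $\lambda^2$ is also nontrivial, and the same argument gives $G(0)=-1$.

Since $\theta+y+1=\overline{\theta+y}$, we have $f(y+1)=\overline{f(y)}$. This gives $G(1)=q$. It also shows, on replacing $y$ by $y+1$, that $G(a)$ is real. Taking $c=0$ in (\ref{WG}) completes the proof of (2).

By (\ref{WG}) and orthogonality, the sum in (3) equals
$$\frac12\sum_{c\in\F_q}(1+\psi(c))W(c)^2=\frac q2\,(G(0)+G(1))=\frac{q(q-1)}2,$$
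as claimed. $\hfill\Box$

By (\ref{WG}), $G$ is the inverse Fourier transform of $W^2$. The next lemma shows that it can also be expressed linearly in terms of $W$.

\begin{lemma}\label{dup}
For every $a\in\F_q\setminus\F_2$ we have
$$G(a)+1=\pm W(a^{-2}+a^{-1}).$$
\end{lemma}

\noindent{\bf Proof}: Let $w=\theta^2+a\theta$. Then
$$(\theta+y)(\theta+y+a)=w+y^2+ay.$$
For $z\in\F_q$, the equation $y^2+ay=z$ has $1+\psi(z/a^2)$ solutions $y\in\F_q$. Therefore
$$G(a)=\sum_{z\in\F_q}\lambda(w+z)\bigl(1+\psi(z/a^2)\bigr).$$
We have $w+\bar w=1+a\neq0$, so $w=(1+a)(\theta+b)$ for some $b\in\F_q$. Substitute $z=(1+a)(x+b)$ with $x\in\F_q$. Then $w+z=(1+a)(\theta+x)$, and so $\lambda(w+z)=f(x)$. With $c=(1+a)/a^2=a^{-2}+a^{-1}$ we obtain
$$G(a)=\sum_{x\in\F_q}f(x)\bigl(1+\psi(cx+cb)\bigr)=-1+\psi(cb)W(c).$$
Since $\psi(cb)=\pm1$, the lemma follows. $\hfill\Box$

\begin{lemma}\label{fourth}
We have
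$$\sum_{c\in\F_q^*}|W(c)|^4=(q+1)(2q^2-2q-1).$$
\end{lemma}

\noindent{\bf Proof}: As $a$ runs through $\F_q\setminus\F_2$, the element $a^{-2}+a^{-1}$ runs twice through the nonzero $c$ with $\psi(c)=1$. By Lemmas~\ref{dup} and \ref{basic},
$$\sum_{a\in\F_q\setminus\F_2}(G(a)+1)^2=2\left(\frac{q(q-1)}{2}-1\right)=q^2-q-2.$$
The values of $(G(a)+1)^2$ at $a=0$ and $a=1$ are $0$ and $(q+1)^2$. Hence $\sum_{a\in\F_q}(G(a)+1)^2=2q^2+q-1$. Since $\sum_aG(a)=1$, it follows that
$$\sum_{a\in\F_q}G(a)^2=2q^2-3.$$
As $G$ is real, Parseval's identity applied to (\ref{WG}) gives
$$\sum_{c\in\F_q}|W(c)|^4=q(2q^2-3).$$
Removing the term $|W(0)|^4=1$ leaves $2q^3-3q-1=(q+1)(2q^2-2q-1)$. $\hfill\Box$

The last lemma of this section is needed only for Theorem~\ref{semicircle}. Let $u_k$ be the even polynomial of degree $2k$ defined by
$$u_k(2\cos\phi)=\sum_{j=-k}^ke^{2ij\phi}.$$
We use three standard results on $\overline{\mathbb Q}_\ell$-sheaves over $\F_q$, where $\ell$ is an odd prime.

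\begin{enumerate}
\item[(F1)] (\cite{La}; see also \cite[Sections 7.3--7.5]{K2}.) Let $\mathcal L$ be a middle extension sheaf of rank one on $\mathbb A^1$, pure of weight $0$ and tame at every point of $\mathbb P^1$. Suppose that it is ramified at exactly two geometric points of $\mathbb A^1$. Then its Fourier transform $\mathcal F$, whose stalk at $c$ is $H^1_c(\mathbb A^1_{\overline{\F}_q},\mathcal L\otimes\mathcal L_{\psi(cy)})$, is a geometrically irreducible middle extension. On $\mathbb G_m$ it is lisse of rank $2$ and pure of weight $1$. It is tame at $0$, and its slopes at $\infty$ are at most $1$.
\item[(F2)] (\cite[1.3.9, 1.8.4]{De}.) Let $\mathcal F$ be lisse, geometrically irreducible and pure of weight $w$ on $\mathbb G_m$. Then the identity component of its geometric monodromy group is semisimple. If the inertia group at $0$ acts through a finite quotient, then its space of invariants is pure of weight $w$.
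\item[(F3)] (\cite[3.3.1]{De}, with the trace formula and the Euler--Poincar\'e formula.) Let $\mathcal G$ be lisse, geometrically irreducible of rank greater than $1$, and pure of weight $0$ on $\mathbb G_m$. Then the sum of its Frobenius traces over $\F_q^*$ has absolute value at most $({\rm Swan}_0(\mathcal G)+{\rm Swan}_\infty(\mathcal G))\sqrt q$.
\end{enumerate}

\begin{lemma}\label{equi}
We have $|W(c)|\leq2\sqrt q$ for all $c\in\F_q^*$. Moreover, for every $k\geq1$,
$$\Bigl|\sum_{c\in\F_q^*}u_k\bigl(|W(c)|/\sqrt q\bigr)\Bigr|\leq(2k+1)\sqrt q.$$
\end{lemma}

\noindent{\bf Proof}: As in \cite{K1}, pull back the Lang sheaf of $\lambda$ on the Weil restriction of $\mathbb G_m$ from $\F_{q^2}$ to $\F_q$ along $y\mapsto\theta+y$, and extend it by zero. This gives a rank one sheaf $\mathcal L$ on $\mathbb A^1$ with trace function $f$ on $\F_q$. Geometrically, it is the tensor product of two nontrivial Kummer sheaves, one in $y+\theta$ and one in $y+\bar\theta$. Thus (F1) applies, and the Fourier transform $\mathcal F$ has trace function $-W$. For $c\neq0$ we therefore have $-W(c)=\alpha_c+\beta_c$ with $|\alpha_c|=|\beta_c|=\sqrt q$. This proves the first assertion.

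Since $\mathcal F$ is a middle extension, its inertia invariants at $0$ form the stalk $H^1_c(\mathbb A^1_{\overline{\F}_q},\mathcal L)$. This space has dimension $1$ by the Euler--Poincar\'e formula. Frobenius acts on it by $-W(0)=1$, so it has weight $0$ and not weight $1$. By (F2), the geometric monodromy group of $\mathcal F$ is infinite, and its identity component is then ${\rm SL}_2$.

It follows that $\mathcal G={\rm Sym}^{2k}\mathcal F\otimes(\det\mathcal F)^{-k}$ is geometrically irreducible of rank $2k+1$ on $\mathbb G_m$. It is pure of weight $0$ and tame at $0$, and ${\rm Swan}_\infty(\mathcal G)\leq 2k+1$. Its trace at $c$ is
$$\sum_{j=-k}^k(\alpha_c/\beta_c)^j=u_k\bigl(|W(c)|/\sqrt q\bigr).$$
The second assertion now follows from (F3). $\hfill\Box$

\section{Singer unitaries and their eigenvectors}

Let $U$ be a Singer unitary with symplectic matrix $S$. We keep the notation of Section 2, and let $\mu=\{t\in\F_{q^2}\mid N(t)=1\}$, a cyclic group of order $q+1$. We begin with the usual field model of $S$.

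\begin{lemma}\label{model}
We can identify $V$ with $\F_{q^2}$ so that $S$ is multiplication by a generator $\omega$ of $\mu$, and $[v,w]=\Tr_{q^2/2}(v\bar w)$.
\end{lemma}

\noindent{\bf Proof}: As $S$ is irreducible, $\F_2[S]$ is a field over which $V$ has dimension one. So we may take $V=\F_{q^2}=\F_2[\omega]$ and $Sv=\omega v$, where $\omega$ has order $q+1$. From $[\omega v,w]=[v,\omega^{-1}w]=[v,\bar\omega w]$ we get $[zv,w]=[v,\bar zw]$ for all $z\in\F_{q^2}$. Hence $[v,w]=[v\bar w,1]=\Tr_{q^2/2}(hv\bar w)$ for some $h\neq0$. Now $0=[v,v]=\Tr_{q/2}((h+\bar h)N(v))$ for all $v$, so $h\in\F_q^*$. Rescaling the coordinate by an element of norm $h$ makes $h=1$. $\hfill\Box$

Since $1+\omega\neq0$, we have $(1+\omega)V=V$. Therefore
\begin{equation}\label{nochar}
\text{a character of $(V,+)$ which is invariant under $v\mapsto\omega v$ is trivial.}
\end{equation}
Conjugation by $U^{q+1}$ multiplies each $P_v$ by a sign. These signs form a character of $V$, which is invariant under $\omega$ because $U^{q+1}$ commutes with $U$. By (\ref{nochar}), $U^{q+1}$ commutes with all $P_v$, so it is a scalar. Multiplying $U$ by a phase does not change its eigenvectors, so we may assume that $U^{q+1}=I$. Setting $U_{\omega^j}=U^j$ defines a representation $t\mapsto U_t$ of $\mu$, with
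$$U_tP_vU_t^{-1}=\pm P_{tv}.$$

The formulas
\begin{equation}\label{cayley}
s=\frac1{1+t},\qquad t=\frac{\bar s}{s}
\end{equation}
give a bijection between the elements $t\in\mu\setminus\{1\}$ and the elements $s\in\theta+\F_q$. For corresponding $s$ and $t$, and for $v\in V$, define
$$E_s(v)=U_tP_{sv}U_t^{-1}P_{sv}.$$
Since $ts+s=1$, the matrix $E_s(v)$ is $P_v$ times a fourth root of unity. It does not depend on the phase of $U$.

The next lemma takes the place of the description of the Weil representation by the Cayley transform, which is used in odd characteristic (see \cite{GH}).

\begin{lemma}\label{expand}
Let $t\in\mu\setminus\{1\}$ correspond to $s=\theta+y$, $y\in\F_q$. Then for all $v\in V$,
\begin{enumerate}
\item $\tr(E_s(v)^{-1}U_t)=\tr\, U_t$, and $|\tr\, U_t|=1$;
\item $E_s(v)=\psi(yN(v))E_\theta(v)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof}: We have $E_s(v)^{-1}U_t=P_{sv}U_tP_{sv}$, which is conjugate to $U_t$. The $q^2$ unitary matrices $E_s(v)$ form an orthogonal basis for the trace inner product, each with squared norm $q$. Hence
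$$q=\tr(U_t^*U_t)=\frac1q\sum_{v\in V}|\tr(E_s(v)^{-1}U_t)|^2=q\,|\tr\, U_t|^2.$$
This proves (1).

For (2), put $A_v=P_{sv}$ and $B_v=U_tA_vU_t^{-1}=\pm P_{tsv}$, so that $E_s(v)=B_vA_v$. Let $v,w\in V$, and write $A_vA_w=\gamma A_{v+w}$. Squaring gives $\gamma^2=(-1)^{[sv,sw]}$, and conjugating by $U_t$ gives $B_vB_w=\gamma B_{v+w}$. Therefore
\begin{eqnarray}\label{product}
E_s(v)E_s(w)&=&(-1)^{[sv,tsw]}B_vB_wA_vA_w\nonumber\\
&=&(-1)^{[sv,tsw]+[sv,sw]}E_s(v+w)\nonumber\\
&=&(-1)^{[sv,w]}E_s(v+w).
\end{eqnarray}
Define scalars $R(v)$ by $E_s(v)=R(v)E_\theta(v)$. Comparing (\ref{product}) for $s$ and for $\theta$, we find
$$R(v)R(w)=(-1)^{[yv,w]}R(v+w).$$
The function $v\mapsto\psi(yN(v))$ satisfies the same relation, because
$$[yv,w]=\Tr_{q/2}\bigl(y(v\bar w+\bar vw)\bigr)=\Tr_{q/2}\bigl(y(N(v+w)+N(v)+N(w))\bigr).$$
So $v\mapsto R(v)\psi(yN(v))$ is a character of $V$.

Next, $UE_s(v)U^{-1}=E_s(\omega v)$. Indeed, $U$ commutes with $U_t$, and the sign in $UP_{sv}U^{-1}=\pm P_{s\omega v}$ occurs twice. The same holds for $E_\theta$, so $R(\omega v)=R(v)$. Also $N(\omega v)=N(v)$. By (\ref{nochar}) the character is trivial, which proves (2). $\hfill\Box$

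Lemma~\ref{expand} recovers the known fact that $U$ has simple spectrum \cite{Z}. Let $m_\chi$ be the multiplicity of a character $\chi$ of $\mu$ in the representation $t\mapsto U_t$. Then
$$\sum_\chi m_\chi^2=\frac1{q+1}\sum_{t\in\mu}|\tr\, U_t|^2=\frac{q^2+q}{q+1}=q=\sum_\chi m_\chi.$$
So $q$ of the $q+1$ characters occur once, and one character $\chi_0$ does not occur. Replacing $U$ by $\chi_0(\omega)^{-1}U$, we may assume that the missing character is the trivial one. Then
\begin{equation}\label{trace}
\tr\, U_t=-1\quad\text{for all } t\in\mu\setminus\{1\}.
\end{equation}

\begin{theorem}\label{spectrum}
Let $\varphi$ be a unit eigenvector of $U$. There is a nontrivial character $\lambda$ of $\F_{q^2}^*$, trivial on $\F_q^*$, such that
$$|\ev{\varphi}{P_v}|=\frac{|W_\lambda(N(v))|}{q+1}\quad\text{for all } v\in V\setminus\{0\}.$$
\end{theorem}

\noindent{\bf Proof}: We have $U_t\varphi=\chi(t)\varphi$ for a nontrivial character $\chi$ of $\mu$. Since $\chi$ occurs only once,
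$$|\varphi\rangle\langle\varphi|=\frac1{q+1}\sum_{t\in\mu}\overline{\chi(t)}\,U_t.$$
Put $\lambda(z)=\chi(z/\bar z)$. This character is trivial on $\F_q^*$, and it is nontrivial because $z\mapsto z/\bar z$ maps $\F_{q^2}^*$ onto $\mu$.

Let $v\neq0$. We multiply the displayed identity by $E_\theta(v)^{-1}$ and take traces. The term $t=1$ vanishes, since $\tr\, P_v=0$. Suppose that $t\neq1$ corresponds to $s=\theta+y$ under (\ref{cayley}). Then $\overline{\chi(t)}=\lambda(\theta+y)$, and Lemma~\ref{expand} and (\ref{trace}) give
$$\tr(E_\theta(v)^{-1}U_t)=\psi(yN(v))\,\tr(E_s(v)^{-1}U_t)=-\psi(yN(v)).$$
Thus
$$\ev{\varphi}{E_\theta(v)^{-1}}=-\frac1{q+1}\sum_{y\in\F_q}\lambda(\theta+y)\psi(yN(v))=-\frac{W_\lambda(N(v))}{q+1}.$$
As $E_\theta(v)^{-1}$ is $P_v$ times a root of unity, the theorem follows. $\hfill\Box$

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq1$ and $q=2^n$. Every unit eigenvector $\varphi$ of every Singer unitary in the $n$-qubit Clifford group satisfies
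$$\kappa(\varphi)=\frac{3q^2}{(q+1)^2}.$$
\end{theorem}

\noindent{\bf Proof}: The term $v=0$ of $\kappa(\varphi)$ is $1$. Each $c\in\F_q^*$ is the norm of exactly $q+1$ elements $v$. By Theorem~\ref{spectrum} and Lemma~\ref{fourth},
$$\kappa(\varphi)=1+\frac1{(q+1)^3}\sum_{c\in\F_q^*}|W_\lambda(c)|^4=1+\frac{2q^2-2q-1}{(q+1)^2}=\frac{3q^2}{(q+1)^2}.$$
This is the stated value. $\hfill\Box$

\begin{coro}\label{conjtrue}
Conjecture~\ref{ZConj} is true. More precisely, for every $n$,
$$\epsilon(\varphi_n\otimes\varphi_T)=-\frac{q+2}{2(q+1)^2}.$$
\end{coro}

\noindent{\bf Proof}: The state $\varphi_n\otimes\varphi_T$ lies in $\C^{2q}$, and $\kappa(\varphi_n\otimes\varphi_T)=\frac43\kappa(\varphi_n)=4q^2/(q+1)^2$. Hence
$$\epsilon(\varphi_n\otimes\varphi_T)=\frac{2q+3}{8q}\cdot\frac{4q^2}{(q+1)^2}-1=-\frac{q+2}{2(q+1)^2},$$
which tends to $0$. $\hfill\Box$

The limit $3$ is the sum of $1$, contributed by the identity matrix, and $2$, the fourth moment of the semicircle law. The next theorem shows that this law governs the whole Pauli spectrum. We state it for absolute values, since the signs change when $\varphi_n$ is replaced by $P_w\varphi_n$.

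\begin{theorem}\label{semicircle}
Let $\varphi_n$ be as in Conjecture~\ref{ZConj}, and put
$$x_v=\frac{q+1}{\sqrt q}\,|\ev{\varphi_n}{P_v}|,\qquad v\in V\setminus\{0\}.$$
Then $0\leq x_v\leq2$ for all $v\neq0$. For every continuous function $h$ on $[0,2]$,
$$\lim_{n\to\infty}\frac1{q^2-1}\sum_{v\neq0}h(x_v)=\frac1\pi\int_0^2h(x)\sqrt{4-x^2}\,dx.$$
\end{theorem}

\noindent{\bf Proof}: By Theorem~\ref{spectrum}, the $x_v$ are the numbers $|W_\lambda(c)|/\sqrt q$, $c\in\F_q^*$, each repeated $q+1$ times. Lemma~\ref{equi} gives $x_v\leq2$. It also shows that, for $k\geq1$, the average of $u_k(x_v)$ has absolute value at most $(2k+1)\sqrt q/(q-1)$, whatever $\lambda$ is. So this average tends to $0$. On the other hand, the substitution $x=2\cos\phi$ gives
$$\frac1\pi\int_0^2u_k(x)\sqrt{4-x^2}\,dx=\frac4\pi\int_0^{\pi/2}\sin((2k+1)\phi)\sin\phi\,d\phi,$$
which is $1$ for $k=0$ and $0$ for $k\geq1$. Thus the assertion holds for $h=u_k$ and all $k\geq0$. These functions span the even polynomials, which are uniformly dense in the continuous functions on $[0,2]$. The general case follows. $\hfill\Box$

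\section{Examples and applications}

We first work out the two smallest cases, and then give two infinite families. Throughout, $\varphi_n$ is a unit eigenvector of an $n$-qubit Singer unitary.

\vspace{0.1in}

\noindent{\bf Example 4.1.} Let $n=1$. By Parseval's identity, $|W(1)|^2=3$. So the three nontrivial Pauli expectation values have square $1/3$, and $\kappa=4/3$, as for $\varphi_T$.

Let $n=2$. Lemma~\ref{basic} gives $W(1)^2=5$. The other two values of $|W(c)|^2$, $c\neq0$, have sum $10$ by Parseval's identity, and their squares have sum $90$ by Lemma~\ref{fourth}. They are therefore $5\pm2\sqrt5$. The fifteen numbers $\ev{\varphi_2}{P_v}^2$, $v\neq 0$, are thus $1/5$ and $(5\pm2\sqrt5)/25$, each occurring five times. Here $\kappa(\varphi_2)=48/25$ and $\epsilon(\varphi_2\otimes\varphi_T)=-3/25$.

\vspace{0.1in}

\noindent{\bf Example 4.2.} By Theorem~\ref{main}, for every $n$,
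$$M_2(\varphi_n)=n-\log_23+2\log_2(1+2^{-n}).$$
Together with Theorem~\ref{known}, this shows that the largest stabilizer R\'enyi entropy of an $n$-qubit state satisfies
$$n-\log_23<\max_\varphi M_2(\varphi)\leq n-1+\log_2(1+2^{-n}).$$
Averaging over all states gives only the lower bound $n-2+o(1)$. In addition, Theorem~\ref{semicircle} shows that the Pauli orbit of $\varphi_n$ consists of $q^2$ lines in $\C^q$ whose pairwise overlaps are at most $2\sqrt q/(q+1)$.

\vspace{0.1in}

\noindent{\bf Example 4.3.} In \cite{ZKGG}, exact $4$-designs are obtained by adjoining one suitably chosen qubit to a state whose value of $\kappa$ is known. Theorem~\ref{main} lets us apply this method to $\varphi_n$ in closed form. Put
$$\tau=\sqrt{\frac{2q+4}{q(2q+3)}}<1,$$
and let $\xi$ be a one-qubit state with Bloch vector
$$\left(\sqrt{\frac{1-\tau}3},\ \sqrt{\frac{1-\tau}3},\ \sqrt{\frac{1+2\tau}3}\right).$$
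Then
$$\kappa(\xi)=1+\frac{2(1-\tau)^2+(1+2\tau)^2}9=\frac{4+2\tau^2}3=\frac{8(q+1)^2}{3q(2q+3)}.$$
Hence $\kappa(\varphi_n\otimes\xi)=8q/(2q+3)$, that is, $\epsilon(\varphi_n\otimes\xi)=0$. By Theorem~\ref{known}, the Clifford orbit of $\varphi_n\otimes\xi$ is a complex projective $4$-design in $\C^{2q}$ for every $n\geq1$.

\section{Concluding remarks}

We have proved the conjecture of Zhu, Kueng, Grassl and Gross on eigenvectors of Singer unitaries. Theorem~\ref{main} also explains their observation that $\kappa$ is the same for all eigenvectors: the character $\lambda$ drops out of the fourth moment in Lemma~\ref{fourth}.

We have not determined the asymptotic minimum of $\kappa$ over all $n$-qubit states. By Theorems~\ref{known} and \ref{main}, its limit points as $n\to\infty$ lie in $[2,3]$. The eigenvectors of Singer unitaries are not always exact minimizers. For $n=3$ they give $64/27$, whereas the lower bound $16/9$ of Theorem~\ref{known} is attained. We do not know whether the constant $3$ can be lowered for large $n$.

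\end{document}
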